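\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}

\newcommand{\D}{{\rm d}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[The least intensity of random flats]{The least intensity of flats spanned by random points in a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random flat, random simplex, covering radius, Brunn--Minkowski inequality}
\subjclass[2020]{Primary 52A22, Secondary 60D05, 52A40}

\begin{abstract}
Independent uniform random points $X_0,\dots,X_j$ in a convex body $K\subset\R^d$ span a random $j$-flat. Werman has asked whether the points of $K$ near which this flat passes least often always lie in the boundary of $K$. We prove this for lines in arbitrary convex bodies, which settles the planar problem, and we identify these points. For centrally symmetric bodies, we prove it for flats of codimension one and two, and hence for all flats if $d\le 4$. The latter result rests on Brunn--Minkowski inequalities for the integrals of the volume and of the squared volume of a simplex with vertices in a convex body.
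\end{abstract}

\maketitle

\section{Introduction and Results}\label{sec1}

The affine hull of a few independent, uniformly distributed points in a convex body is one of the classical random objects of geometric probability; see Kingman \cite{Kin69} and the monograph \cite{SW08}. Recently, Werman \cite{Wer} has considered all the flats of a given dimension that are spanned by a large sample, and has determined the asymptotic size of the largest hole that they leave in the body. The size and the position of this hole are governed by the minimum of a certain integral-geometric function. The present paper deals with the question where this minimum is attained.

Let $K$ be a convex body (a compact convex set with interior points) in $\R^d$, $d\ge 2$, with volume $V(K)$ and boundary $\partial K$. Our general reference on convexity is \cite{Sch14}. We write $B^d$ for the unit ball, $\kappa_d$ for its volume, and $\omega_d=d\kappa_d$ for its surface area. Let $j\in\{1,\dots,d-1\}$, and let $F_j$ be the affine hull of $j+1$ independent uniform random points in $K$. The {\em intensity} of $F_j$ at $x\in\R^d$ is
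\begin{equation}\label{def}
h_j(x):=\lim_{\varepsilon\downarrow 0}\frac{{\mathbb P}({\rm dist}(x,F_j)\le\varepsilon)}{\kappa_{d-j}\,\varepsilon^{d-j}}.
\end{equation}
The limit exists and is continuous in $x$ (see Section \ref{sec2}). We denote by $M_j(K)$ the set of points at which the restriction of $h_j$ to $K$ attains its minimum.

The relevance of this set is as follows. Take $n$ independent uniform points in $K$, and let $r_n$ be the largest distance of a point of $K$ from the union of the $j$-flats spanned by them. By \cite[Theorem B]{Wer}, almost surely
\begin{equation}\label{cover}
\lim_{n\to\infty}\frac{n^{j+1}r_n^{d-j}}{\ln n}=\frac{a_{d,j}}{\min_K h_j},
\end{equation}
with a constant $a_{d,j}$ not depending on $K$, and the points of $K$ farthest from the flats approach $M_j(K)$. Werman \cite[Open problem 8]{Wer} asks whether
\begin{equation}\label{question}
M_j(K)\subset\partial K
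\end{equation}
holds for every $K$ and every $j$. He verifies this for balls and for lines in the square \cite[Corollaries 7.3 and 7.4]{Wer}. We are not aware of any other known case.

For lines, we answer the question completely. Put
\[
m(x):=\frac{1}{V(K)}\int_K\|y-x\|\,\D y,\qquad m_*(K):=\min_{z\in\partial K}m(z),
\]
and let $\delta(x)$ be the distance of $x$ from $\partial K$.

\begin{thrm}\label{t1}
For every convex body $K\subset\R^d$,
\begin{align}
h_1(z)&=\frac{2}{d\,V(K)}\,m(z) && \mbox{for }z\in\partial K,\label{bd}\\
h_1(x)&\ge\frac{2}{d\,V(K)}\,\bigl(m_*(K)+(d-1)\delta(x)\bigr) && \mbox{for }x\in K.\label{int}
\end{align}
Consequently, $M_1(K)=\{z\in\partial K: m(z)=m_*(K)\}$. At each point of $M_1(K)$ the body $K$ has a unique supporting hyperplane, and this hyperplane contains no further point of $M_1(K)$.
\end{thrm}

Thus (\ref{question}) is true for all planar convex bodies. For the unit disc we have $m_*=32/(9\pi)$, and the limit in (\ref{cover}) is $9\pi^2/8$ by \cite{Wer}. Hence $a_{2,1}=4$, and for every planar convex body the limit equals $4V(K)/m_*(K)$. It may be surprising that, in a polytope, the largest holes between the lines stay away from the vertices: the set $M_1(K)$ is finite and lies in the relative interiors of the facets. For a regular polytope it consists of the centres of the facets.

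We also find the bodies of given volume that are hardest to cover by random lines, in the sense of (\ref{cover}).

\begin{thrm}\label{t2}
For every convex body $K\subset\R^d$,
\[
\min_K h_1\ge\frac{2}{d+1}\left(\frac{2}{\kappa_d}\right)^{1/d}V(K)^{(1-d)/d},
\]
with equality if and only if $K$ is a half-ball.
\end{thrm}

For flats of small codimension, we prove (\ref{question}) under a symmetry assumption.

\begin{thrm}\label{t3}
Let $K=-K$, and let $j\ge 1$ with $j\in\{d-2,d-1\}$. Then $h_j(tz)>h_j(z)$ for all $z\in\partial K$ and $0\le t<1$. In particular, $M_j(K)\subset\partial K$.
\end{thrm}

Together with Theorem \ref{t1}, this gives (\ref{question}) for all $j$ and all centrally symmetric bodies of dimension at most four. Theorem \ref{t3} is derived from a concavity property with respect to Minkowski addition. Let $\lambda_j$ be the $j$-dimensional Lebesgue measure, and let $\Delta(x_0,\dots,x_j)$ be the $j$-dimensional volume of the convex hull of $x_0,\dots,x_j$. For a compact convex set $A$ in a $j$-flat and for $k\in{\mathbb N}$, define
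\[
S_k(A):=\int_{A^{j+1}}\Delta(x_0,\dots,x_j)^k\,\lambda_j^{j+1}(\D(x_0,\dots,x_j)).
\]

\begin{thrm}\label{t4}
Let $k\in\{1,2\}$ and $N:=j(j+k+1)$. For convex bodies $A,B\subset\R^j$,
\[
S_k(A+B)^{1/N}\ge S_k(A)^{1/N}+S_k(B)^{1/N}.
\]
\end{thrm}

The case $k=2$ follows quickly from Hadwiger's \cite{Had56} concavity theorem for moments of inertia, for which we include the short argument. For $k=1$ we know of no reference. Inequalities of a similar kind for chord integrals were recently obtained by Li, Wan and Zhang \cite{LWZ}.

\vspace{2mm}

\noindent{\bf Remark.} Our results fall short of a full solution of Werman's problem. We do not decide (\ref{question}) for non-symmetric bodies if $j\ge 2$, nor for symmetric bodies if $2\le j\le d-3$. Some restriction on $k$ in Theorem \ref{t4} is necessary. Indeed, $S_k(A)^{1/k}$ tends, as $k\to\infty$, to the largest volume of a simplex in $A$. If $A$ is a triangle of area $1$, then the largest triangle in the hexagon $\frac12(A-A)$ has area $3/4$. Hence, the inequality fails for $B=-A$ and large $k$.

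\section{Proofs of Theorems \ref{t1}, \ref{t2}}\label{sec2}

We begin with an integral representation of the intensity. Let $G(d,j)$ be the Grassmannian of $j$-dimensional linear subspaces of $\R^d$, with its invariant probability measure $\nu$, and let $\sigma$ be the spherical Lebesgue measure on the unit sphere $S^{d-1}$. Polar coordinates show that
\begin{equation}\label{polar}
\int_{G(d,j)}\int_E\varphi\,\D\lambda_j\,\nu(\D E)=\frac{\omega_j}{\omega_d}\int_{\R^d}\varphi(y)\|y\|^{j-d}\,\D y
\end{equation}
for every measurable $\varphi\ge 0$. For $E\in G(d,j)$ and $x\in\R^d$, put
\[
g_E(x):=S_{d-j}(K\cap(E+x)),\qquad c_{d,j}:=(j!)^{d-j}\,\frac{\omega_{d-j+1}\cdots\omega_d}{\omega_1\cdots\omega_j}.
\]
The affine Blaschke--Petkantschin formula \cite[Theorem 7.2.7]{SW08} gives, for every measurable function $f\ge 0$ on the space of $j$-flats,
\[
{\mathbb E}f(F_j)=\frac{c_{d,j}}{V(K)^{j+1}}\int_{G(d,j)}\int_{E^\perp}f(E+y)\,g_E(y)\,\lambda_{d-j}(\D y)\,\nu(\D E).
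\]
In particular,
\[
{\mathbb P}({\rm dist}(x,F_j)\le\varepsilon)=\frac{c_{d,j}}{V(K)^{j+1}}\int_{G(d,j)}\int_{E^\perp\cap\varepsilon B^d}g_E(x+y)\,\lambda_{d-j}(\D y)\,\nu(\D E).
\]

Fix $x\in\R^d$. Since $\partial K$ has volume zero, (\ref{polar}) shows that $\lambda_j((E+x)\cap\partial K)=0$ for $\nu$-almost all $E$. For such $E$, we have ${\bf 1}_K(x'+y)\to{\bf 1}_K(x+y)$ as $x'\to x$, for almost all $y\in E$, and hence $g_E$ is continuous at $x$. The functions $g_E$ are uniformly bounded. By dominated convergence, the limit (\ref{def}) exists, is continuous in $x$, and is given by
\begin{equation}\label{rep}
h_j(x)=\frac{c_{d,j}}{V(K)^{j+1}}\int_{G(d,j)}g_E(x)\,\nu(\D E).
\end{equation}

Now let $j=1$. For $x\in K$ and $u\in S^{d-1}$, let $\rho_x(u):=\max\{r\ge 0:x+ru\in K\}$. A segment $A$ of length $\ell$ has $S_{d-1}(A)=2\ell^{d+1}/(d(d+1))$, and $c_{d,1}=\omega_d/2$. Therefore, (\ref{rep}) becomes
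\begin{equation}\label{chord}
h_1(x)=\frac{1}{d(d+1)V(K)^2}\int_{S^{d-1}}\bigl(\rho_x(u)+\rho_x(-u)\bigr)^{d+1}\,\sigma(\D u).
\end{equation}
Further,
\begin{equation}\label{moments}
\int_{S^{d-1}}\rho_x^d\,\D\sigma=d\,V(K),\qquad \int_{S^{d-1}}\rho_x^{d+1}\,\D\sigma=(d+1)V(K)\,m(x).
\end{equation}

Let $z\in\partial K$, and fix a supporting hyperplane of $K$ at $z$. Unless $u$ is parallel to it, one of the numbers $\rho_z(u),\rho_z(-u)$ vanishes. So the integrand in (\ref{chord}) equals $\rho_z(u)^{d+1}+\rho_z(-u)^{d+1}$ almost everywhere, and (\ref{moments}) yields (\ref{bd}).

For arbitrary $x\in K$ we use the inequality
\[
(a+b)^{d+1}\ge a^{d+1}+b^{d+1}+(d+1)(a^db+ab^d),\qquad a,b\ge 0,
\]
which is valid because $d\ge 2$. Since $\rho_x\ge\delta(x)$, it gives
\[
\int_{S^{d-1}}\bigl(\rho_x(u)+\rho_x(-u)\bigr)^{d+1}\sigma(\D u)\ge 2\int_{S^{d-1}}\rho_x^{d+1}\,\D\sigma+2(d+1)\delta(x)\int_{S^{d-1}}\rho_x^d\,\D\sigma,
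\]
and thus
\[
h_1(x)\ge\frac{2}{d\,V(K)}\bigl(m(x)+d\,\delta(x)\bigr).
\]
If $z$ is a boundary point nearest to $x$, the triangle inequality shows that
\[
m(x)\ge m(z)-\delta(x)\ge m_*(K)-\delta(x).
\]
This proves (\ref{int}). The description of $M_1(K)$ follows from (\ref{bd}) and (\ref{int}), and so does
\begin{equation}\label{min}
\min_K h_1=\frac{2m_*(K)}{d\,V(K)}.
\end{equation}

For the last assertion of Theorem \ref{t1}, we observe that $m$ is continuously differentiable on $\R^d$ and tends to infinity at infinity. It is strictly convex, since for $x\ne x'$ we have $\|2y-x-x'\|<\|y-x\|+\|y-x'\|$ whenever $y$ is not on the line through $x$ and $x'$. Its unique minimum point $x_0$ satisfies
\[
\int_K\frac{x_0-y}{\|x_0-y\|}\,\D y=0.
\]
Hence $K$ lies in no closed halfspace having $x_0$ in its boundary, so that $x_0\in{\rm int}\,K$ and $m(x_0)<m_*(K)$. The convex set $\{m<m_*(K)\}$ contains $x_0$ and does not meet $\partial K$. Its closure $L:=\{m\le m_*(K)\}$ is therefore contained in $K$, and $M_1(K)=L\cap\partial K$. The body $L$ is strictly convex, and it is smooth because the gradient of $m$ does not vanish on $\partial L$. A hyperplane supporting $K$ at $z\in M_1(K)$ also supports $L$ at $z$. It is thus uniquely determined and meets $L$ only in $z$. The proof of Theorem \ref{t1} is complete.

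To prove Theorem \ref{t2}, choose $z\in M_1(K)$ and a closed halfspace $H^-$ containing $K$ with $z$ in its boundary. Let $R:=(2V(K)/\kappa_d)^{1/d}$. The half-ball $Q:=H^-\cap(z+RB^d)$ has the same volume as $K$. We have $\|y-z\|>R$ on $K\setminus Q$ and $\|y-z\|\le R$ on $Q\setminus K$, and these two sets have equal volumes. Consequently,
\[
m_*(K)=m(z)\ge\frac{1}{V(Q)}\int_Q\|y-z\|\,\D y=\frac{d}{d+1}\,R,
\]
and equality implies $K=Q$. Conversely, if $K$ is a half-ball, then the centre of the ball is a boundary point of $K$ at which $m$ has the value $dR/(d+1)$. In view of (\ref{min}), this proves Theorem \ref{t2}.

\section{Minkowski addition and simplex integrals}\label{sec3}

In this section, $A$ and $B$ are convex bodies in $\R^j$, and $|\cdot|$ stands for $\lambda_j$. We fix $s\in(0,1)$ and put $C:=(1-s)A+sB$. We shall use the Brunn--Minkowski inequality in the form $|C|\ge|A|^{1-s}|B|^s$. We also need the Pr\'ekopa--Leindler inequality (see \cite{Gar02}): if nonnegative integrable functions $f_0,f_1,f$ on a Euclidean space satisfy $f((1-s)x+sy)\ge f_0(x)^{1-s}f_1(y)^s$ for all $x,y$, then $\int f\ge(\int f_0)^{1-s}(\int f_1)^s$. Our aim is the inequality
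\begin{equation}\label{log}
S_k(C)\ge S_k(A)^{1-s}S_k(B)^s,\qquad k=1,2.
\end{equation}

We start with $k=1$. The {\em lift zonoid} of $A$ (see Koshevoy and Mosler \cite{KM98}) is the convex body
\[
Z(A):=\left\{\int_Af(x)\,(1,x)\,\D x:\ f:A\to[0,1]\mbox{ measurable}\right\}\subset\R\times\R^j.
\]
By the volume formula for zonoids (see \cite[Section 5.3]{Sch14}),
\[
\lambda_{j+1}(Z(A))=\frac{1}{(j+1)!}\int_{A^{j+1}}\bigl|\det((1,x_0),\dots,(1,x_j))\bigr|\,\D x_0\cdots\D x_j=\frac{S_1(A)}{j+1}.
\]
The first coordinate on $Z(A)$ ranges over $[0,|A|]$. For $0<v<|A|$, the section of $Z(A)$ at the level $v$ is $\{v\}\times vA_v$, where
\[
A_v:=\left\{\frac1v\int_Af(x)\,x\,\D x:\ 0\le f\le 1,\ \int_Af(x)\,\D x=v\right\}.
\]
Thus $A_v$ is a convex body in $\R^j$; it is the Ulam floating body of Huang, Slomka and Werner \cite{HSW19}. Fubini's theorem gives
\begin{equation}\label{S1}
S_1(A)=(j+1)\int_0^{|A|}v^j\,|A_v|\,\D v.
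\end{equation}
This is the simplest case of a formula for the expected volume of a random polytope; see Pafis and Tziotziou \cite[Proposition 3.2]{PT}, who follow an approach of Aiger \cite{Aig}.

\begin{lem}\label{lem1}
Let $0<v_0<|A|$, $0<v_1<|B|$ and $v:=v_0^{1-s}v_1^s$. Then $v<|C|$ and
\[
(1-s)A_{v_0}+sB_{v_1}\subset C_v.
\]
\end{lem}

\begin{proof}
The first assertion follows from the Brunn--Minkowski inequality. Fix a unit vector $u$. For $0<w<|A|$, let $t_A(w)$ be the number $t$ for which the cap $\{x\in A:\langle x,u\rangle\ge t\}$ has volume $w$. Among the functions $0\le f\le 1$ on $A$ with integral $v_0$, the indicator function of the cap of volume $v_0$ maximizes $\int_Af(x)\langle x,u\rangle\,\D x$. Hence
\begin{equation}\label{supp}
\max_{x\in A_{v_0}}\langle x,u\rangle=\frac1{v_0}\int_0^{v_0}t_A(w)\,\D w=\int_0^1t_A(\tau v_0)\,\D\tau,
\end{equation}
and the analogous formulas hold for $B_{v_1}$ and $C_v$.

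Let $0<\tau<1$, and let $A'\subset A$ and $B'\subset B$ be the caps in direction $u$ of volumes $\tau v_0$ and $\tau v_1$. The set $(1-s)A'+sB'$ has volume at least $\tau v$, and it is contained in
\[
\{x\in C:\langle x,u\rangle\ge(1-s)t_A(\tau v_0)+s\,t_B(\tau v_1)\}.
\]
It follows that $t_C(\tau v)\ge(1-s)t_A(\tau v_0)+s\,t_B(\tau v_1)$. Integrating over $\tau$ and using (\ref{supp}), we see that the support function of $C_v$ is at least that of $(1-s)A_{v_0}+sB_{v_1}$.
\end{proof}

Define $f_A(r):=e^{(j+1)r}|A_{e^r}|$ for $r<\ln|A|$ and $f_A(r):=0$ otherwise, and define $f_B,f_C$ in the same way. Lemma \ref{lem1} and the Brunn--Minkowski inequality show that
\[
f_C((1-s)r_0+sr_1)\ge f_A(r_0)^{1-s}f_B(r_1)^s\qquad\mbox{for all }r_0,r_1\in\R.
\]
By (\ref{S1}), $S_1(A)=(j+1)\int_\R f_A(r)\,\D r$. The Pr\'ekopa--Leindler inequality on the line now gives (\ref{log}) for $k=1$.

We turn to $k=2$. Let $c(A)$ be the centroid of $A$, and let
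\[
T(A):=\int_A(x-c(A))(x-c(A))^{\top}\,\D x.
\]
We may compute $S_2(A)$ with the origin at $c(A)$. Then the Gram matrix in $L^2(A)$ of the constant $1$ and the coordinate functions has determinant $|A|\det T(A)$. Expanding the square of the determinant $\det((1,x_0),\dots,(1,x_j))$ and integrating, we obtain $(j+1)!$ times this Gram determinant. This yields the classical formula
\begin{equation}\label{S2}
S_2(A)=\frac{j+1}{j!}\,|A|\det T(A).
\end{equation}
For a unit vector $u$, put
\begin{equation}\label{I}
I_u(A):=\langle T(A)u,u\rangle=\min_{a\in\R}\int_A(\langle x,u\rangle-a)^2\,\D x.
\end{equation}
The first inequality of the next lemma goes back to Hadwiger \cite{Had56}.

\begin{lem}\label{lem2}
We have $I_u(C)\ge I_u(A)^{1-s}I_u(B)^s$ for every unit vector $u$, and
\[
\det T(C)\ge(\det T(A))^{1-s}(\det T(B))^s.
\]
\end{lem}

\begin{proof}
Let $J_A:=\{\langle x,u\rangle:x\in{\rm int}\,A\}$, and for $a\in J_A$ write
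\[
U_A(a):=\int_A(\langle x,u\rangle-a)_+^2\,\D x,\qquad L_A(a):=\int_A(a-\langle x,u\rangle)_+^2\,\D x.
\]
On the open interval $J_A$, the quotient $U_A/(U_A+L_A)$ is continuous and decreases strictly from $1$ to $0$. For $0<\tau<1$, let $a(\tau)$ be the point where it equals $\tau$, and let $b(\tau)$ be the corresponding point for $B$. By continuity, $(1-s)a(\tau)+sb(\tau)$ takes every value in $J_C=(1-s)J_A+sJ_B$. We choose $\tau$ such that $a:=a(\tau)$ and $b:=b(\tau)$ satisfy
\[
(1-s)a+sb=\langle c(C),u\rangle=:\gamma.
\]
By the inequality between arithmetic and geometric means, the Pr\'ekopa--Leindler inequality applies to the integrands of $U_A(a)$, $U_B(b)$ and $U_C(\gamma)$, extended by zero outside $A$, $B$ and $C$. Together with (\ref{I}), it gives
\[
U_C(\gamma)\ge U_A(a)^{1-s}U_B(b)^s\ge\tau\,I_u(A)^{1-s}I_u(B)^s.
\]
In the same way, $L_C(\gamma)\ge(1-\tau)I_u(A)^{1-s}I_u(B)^s$. The first assertion follows by addition.

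Now let $u_1,\dots,u_j$ be an orthonormal basis of eigenvectors of $T(C)$. Then $\det T(C)=\prod_iI_{u_i}(C)$, while Hadamard's inequality gives $\det T(A)\le\prod_iI_{u_i}(A)$ and $\det T(B)\le\prod_iI_{u_i}(B)$. This proves the second assertion.
\end{proof}

Formula (\ref{S2}), Lemma \ref{lem2} and the Brunn--Minkowski inequality yield (\ref{log}) for $k=2$.

The functional $S_k$ is homogeneous of degree $N=j(j+k+1)$. Put $\alpha:=S_k(A)^{1/N}$ and $\beta:=S_k(B)^{1/N}$, and apply (\ref{log}) to $\alpha^{-1}A$ and $\beta^{-1}B$ with $s=\beta/(\alpha+\beta)$. We get $S_k((\alpha+\beta)^{-1}(A+B))\ge 1$, which is Theorem \ref{t4}.

The following consequence of our arguments provides the strict inequality needed in the next section.

\begin{lem}\label{lem3}
Let $k\in\{1,2\}$, and let $A,Q\subset\R^j$ be convex bodies with $\frac12(A-A)\subset Q$. Then $S_k(Q)\ge S_k(A)$, and the inequality is strict if $|Q|>|A|$.
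\end{lem}

\begin{proof}
We take $B=-A$ and $s=1/2$, so that $C\subset Q$ and $|Q|\ge|C|\ge|A|$.

Let $0<v<|A|$. Directly from the definition, $C_v\subset Q_v$ and $B_v=-A_v$. Thus Lemma \ref{lem1} and the Brunn--Minkowski inequality give $|Q_v|\ge|A_v|$. Since $|Q_v|>0$ for $|A|<v<|Q|$, the case $k=1$ follows from (\ref{S1}).

By (\ref{I}), the matrix $T(Q)-T(C)$ is positive semidefinite. As $T(-A)=T(A)$, Lemma \ref{lem2} gives $\det T(Q)\ge\det T(C)\ge\det T(A)>0$. The case $k=2$ follows from (\ref{S2}).
\end{proof}

\section{The proof of Theorem \ref{t3}}\label{sec4}

Let $K=-K$ and $k:=d-j\in\{1,2\}$. We fix $z\in\partial K$ and $t\in[0,1)$. For $E\in G(d,j)$, consider the subsets
\[
A_E:=(K-z)\cap E,\qquad Q_E:=K\cap E
\]
of $E$. Then $g_E(z)=S_k(A_E)$ and $g_E(0)=S_k(Q_E)$. The body $K$ contains $A_E+z$, $-A_E-z$ and $Q_E$. By convexity,
\begin{equation}\label{incl}
\tfrac12(A_E-A_E)\subset Q_E,\qquad (1-t)Q_E+tA_E\subset(K-tz)\cap E.
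\end{equation}

We claim that
\begin{equation}\label{claim}
g_E(tz)\ge g_E(z),\quad\mbox{with strict inequality if }\lambda_j(A_E)<\lambda_j(Q_E).
\end{equation}
If $\lambda_j(A_E)=0$, then $g_E(z)=0<g_E(tz)$, because $tz$ is an interior point of $K$. Otherwise, $A_E$ is a convex body in $E$. The second inclusion in (\ref{incl}) and inequality (\ref{log}) then give
\[
g_E(tz)\ge g_E(0)^{1-t}g_E(z)^t,
\]
which is trivially true also for $t=0$. By the first inclusion and Lemma \ref{lem3}, we have $g_E(0)\ge g_E(z)>0$, and $g_E(0)>g_E(z)$ if $\lambda_j(A_E)<\lambda_j(Q_E)$. This establishes (\ref{claim}).

It remains to see that the strict case occurs often enough.

\begin{lem}\label{lem4}
The set of all $E\in G(d,j)$ with $\lambda_j(A_E)<\lambda_j(Q_E)$ has positive $\nu$-measure.
\end{lem}

\begin{proof}
For $r>0$, put
\[
\psi(r):=V(K\cap rB^d)-V(K\cap(z+rB^d)).
\]
The set $K\cap rB^d$ contains the Minkowski average of $K\cap(z+rB^d)$ and its reflection in the origin. Hence $\psi(r)\ge 0$, by the Brunn--Minkowski inequality. For small $r$, the ball $rB^d$ is contained in $K$, whereas at least half of $z+rB^d$ lies outside $K$; thus $\psi(r)>0$. Using (\ref{polar}) and the identity $\|y\|^{-k}=k\int_{\|y\|}^\infty r^{-k-1}\,\D r$, we obtain
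\begin{align*}
\int_{G(d,j)}\bigl(\lambda_j(Q_E)-\lambda_j(A_E)\bigr)\,\nu(\D E)
&=\frac{\omega_j}{\omega_d}\int_K\bigl(\|y\|^{-k}-\|y-z\|^{-k}\bigr)\,\D y\\
&=\frac{k\,\omega_j}{\omega_d}\int_0^\infty\psi(r)\,r^{-k-1}\,\D r>0,
\end{align*}
where all integrals are finite since $k<d$.
\end{proof}

We integrate (\ref{claim}) over $G(d,j)$. By (\ref{rep}) and Lemma \ref{lem4}, the result is $h_j(tz)>h_j(z)$. Every interior point of $K$ has the form $tz$ with $z\in\partial K$ and $0\le t<1$, so none of them belongs to $M_j(K)$. This proves Theorem \ref{t3}.

\end{document}
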